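\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tr}{\operatorname{tr}}

\title{The Growth Constants of Crossing-free Structures are Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a set of $n$ points in the plane. The largest number of triangulations that $P$ can have grows exponentially in $n$, and so does the largest number of spanning cycles, spanning trees, matchings, perfect matchings, and plane graphs. None of the bases is known. For triangulations the published bounds are $9.08$ and $27.28$, and for spanning cycles they are $4.64$ and $49.59$.

We prove that all six bases are computable real numbers. If $c$ is the base of one of these classes, then the maximum for $n$ points lies between $c^{n}2^{-O(\sqrt n\log n)}$ and $c^{n+2}$, with an effective constant in the exponent. A finite computation therefore yields an upper bound for point sets of \emph{all} sizes, and $c$ can be found to within $\varepsilon$ in time $2^{O(\varepsilon^{-2}\log^{3}(1/\varepsilon))}$. We also show that sets with $k$ onion layers approach the base for triangulations as $k$ grows, but that for every fixed $k$ they fall short of the maximum by an exponential factor. Finally, the sets with the most triangulations have $O(1)$ extreme points and $\Omega(\log n)$ onion layers.
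\end{abstract}

\section{Introduction}

Let $P\subset\mathbb{R}^2$ be a set of $n$ points, no three on a line. A crossing-free structure on $P$ is a graph on $P$ whose edges are pairwise non-crossing segments. In 1982 Ajtai, Chv\'atal, Newborn, and Szemer\'edi~\cite{acns} proved that there are at most $10^{13n}$ such graphs. Every class of crossing-free structures thus has a finite \emph{growth constant}, the base of the exponential growth of its largest possible size. Two questions arise: (1) What is this constant? (2) What do the extremal point sets look like?

The first question has been attacked from both sides. For triangulations the constant is at least $9.08$, by the Koch chains of Rutschmann and Wettstein~\cite{rw}. It is at most $30$ by Sharir and Sheffer~\cite{ss}, and at most $300/11$ by recent work of Gabrielsson, Sheffer, and Sober\'on~\cite{gss}. For spanning cycles it lies between $4.64$ and $49.59$, see~\cite{gnt,gss}, and for perfect matchings between $3.09$ and $10.05$, see~\cite{ar,sw}.

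The two sides differ in nature. Copies of one point set can be placed next to each other, so any value below the constant can be certified by a finite example; see~\cite{rw,bfgk} for computer searches of this kind. An upper bound has to cover point sets of every size. The best ones come from charging schemes, whose present forms have proven limits~\cite{ss,gss}. To our knowledge, no procedure was known that produces upper bounds converging to the truth. The existence of such a procedure is not automatic: there are planar lattice models, given by finitely many local rules, whose growth constant cannot be computed~\cite{hm}.

On the second question there is mainly experimental evidence. Alvarez, Bringmann, Curticapean, and Ray~\cite{abcr} count triangulations, matchings, and spanning cycles in time $n^{O(k)}$ for sets with $k$ onion layers. When discussing their experiments, they express the expectation that more layers lead to more triangulations.

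\section{Our contribution}

All point sets are in general position, unless we say otherwise, and logarithms are to base $2$. We consider six classes $\F$: plane graphs, triangulations (maximal plane graphs), matchings, perfect matchings, spanning trees, and spanning cycles. We write $\F(P)$ for the members of $\F$ with vertex set $P$. By convention, the empty graph on the empty set belongs to every class.

\begin{definition}
For a class $\F$, let $f(n)$ be the maximum of $|\F(P)|$ over all sets $P$ of at most $n$ points. The \emph{growth constant} of $\F$ is $c=\limsup_{n}f(n)^{1/n}$.
\end{definition}

Allowing fewer than $n$ points does not change $c$, and it spares us a parity distinction for perfect matchings. For triangulations we write $\tr(P)$, $\tr(n)$, and $c_T$ in place of $|\F(P)|$, $f(n)$, and $c$.

\begin{definition}
The \emph{onion layers} of $P$ are obtained by repeatedly removing the vertices of the convex hull until no point is left. The points removed in round $j$ form the $j$-th layer. We let $c_k=\limsup_n \tr_k(n)^{1/n}$, where $\tr_k(n)$ is the maximum of $\tr(P)$ over all sets of $n$ points with at most $k$ layers.
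\end{definition}

\subsection{The result on growth constants}

\begin{theorem}\label{thm:main}
There is an effective absolute constant $K$ such that, for each of the six classes and every $n\ge2$,
\[
c^{n}\,2^{-K\sqrt n\log n}\;\le\; f(n)\;\le\; c^{n+2}.
\]
Given $0<\varepsilon<1/2$, an interval of length $\varepsilon$ containing $c$ can be computed in time $2^{O(\varepsilon^{-2}\log^3(1/\varepsilon))}$.
\end{theorem}

The right inequality is the familiar argument of placing sets side by side. The new part is the left one. It says that no construction, however large, beats the best set of $n$ points by more than a factor $1+O(\log n/\sqrt n)$ per point. In this respect it resembles the Hammersley--Welsh bound for self-avoiding walks~\cite{hw}.

The theorem answers question (1) in principle only. The computation is far beyond practical reach, and we improve none of the numerical bounds quoted above.

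\subsection{The results on onion layers}

\begin{theorem}\label{thm:layers}
Every set $P$ of $n$ points with at most $k$ onion layers satisfies
$\tr(P)\le c_T^{\,n+5}\,2^{-n/2^{15k}}$. Moreover, for every $k\ge2$,
\[
2^{-15k}\;\le\;\log c_T-\log c_k\;\le\; K\,\frac{\log k}{\sqrt k}.
\]
\end{theorem}

Thus $c_k$ converges to $c_T$ without ever reaching it, which confirms an asymptotic form of the expectation in~\cite{abcr}. For the exact maximizers we can say more.

\begin{theorem}\label{thm:max}
Let $P$ be a set of $n\ge3$ points with $\tr(P)=\tr(n)$. Then $P$ has at most $6\cdot30^7$ extreme points and at least $(\log n-2)/36$ onion layers.
\end{theorem}

In \S~\ref{sec:framework} we outline the method and list the known results that we use. Theorem~\ref{thm:main} is proved in \S~\ref{sec:constants}, and Theorems~\ref{thm:layers} and~\ref{thm:max} in \S~\ref{sec:layers}. Some open problems are collected in \S~\ref{sec:conclusions}.

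\section{A general framework for bounding growth constants}\label{sec:framework}

We bound the number of structures on a huge point set by the values of $f$ at small arguments. Every structure lies in a triangulation, which can be cut along $O(n/\sqrt r)$ edges into patches of at most $r$ triangles. The cut depends on the structure. However, it is itself a plane graph on few points, so there are only $r^{O(n/\sqrt r)}$ possible cuts.

Inside a patch we no longer see a member of our class. A spanning cycle, for instance, leaves a collection of paths. We show that what we see can be \emph{repaired}: it becomes a member of the class, on a slightly different point set, after a number of changes proportional to the boundary of the patch. Each patch then contributes little more than one value of $f$.

Separators have been used before to approximate the number of structures on a \emph{given} point set, by Alvarez, Bringmann, Ray, and Seidel~\cite{abrs} and by Karpinski, Lingas, and Sledneu~\cite{kls}. These are the closest earlier works, and the idea of summing over all small separators comes from them.

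We use the following results. The constants in all of them are effective.
\begin{enumerate}
\item[(A)] A set of $m$ points carries at most $A^m$ plane graphs, where $A=10^{13}$~\cite{acns}.
\item[(B)] For $r\ge1$, every planar graph with $N$ vertices has a set of $O(N/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices each~\cite{lt}.
\item[(C)] If $N\ge v$, then $N$ real polynomials of degree at most $2$ in $v$ variables realize at most $(8eN/v)^v$ sign vectors in $\{+,-\}^N$~\cite{warren}. If the coefficients are integers of bounded size, the realizable sign vectors can be listed in time $(2N)^{O(v)}$~\cite[Chapter~13]{bpr}.
\item[(D)] Let $\tr^+(m)$ be the maximum number of triangulations of a set with a triangular hull and $m$ interior points. Then $\tr^+(m)\le30\,\tr^+(m-1)$ for $m\ge1$, and hence $c_T\le30$~\cite{ss,gss}.
\end{enumerate}

We also need two elementary facts. First, whether two segments cross is determined by the \emph{order type}, that is, by the orientations of all triples of points. So the order type of a labeled set $P$ determines $\F(P)$.

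Second, say that two plane graphs \emph{conflict} if an edge of one crosses an edge of the other. Distinct triangulations of one point set conflict, and pairwise conflicting plane graphs extend to pairwise distinct triangulations. In particular, adding points never decreases the number of triangulations. We write $P^+$ for $P$ together with the three corners of a triangle that contains $P$ in its interior.

\section{Computing the growth constants}\label{sec:constants}

Throughout this section $\F$ is one of the six classes.

\subsection{Gluing two point sets}

\begin{lemma}\label{lem:glue}
For all $n,m\ge0$ we have $f(n+m+2)\ge f(n)f(m)$.
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ attain $f(n)$ and $f(m)$. We may assume that both are non-empty. Move them so that their union is in general position, all $x$-coordinates are distinct, and $Q$ lies to the left of $Q'$. Take one structure on each set.

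For plane graphs, matchings, and perfect matchings we take the union of the two. For triangulations we extend the union to a triangulation. For spanning trees we add a fixed hull edge of $Q\cup Q'$ that joins $Q$ to $Q'$.

For spanning cycles let $u$ be the rightmost point of $Q$ and $v$ the leftmost point of $Q'$. Add a point $u'$ slightly above $u$ and a point $v'$ slightly above $v$, keeping general position. In a cycle on $Q$ both edges at $u$ go to the left, and we reattach the upper one to $u'$. We do the same at $v$, and add the edges $uv$ and $u'v'$. If the new points are close enough to $u$ and $v$, this gives a crossing-free spanning cycle for each of the finitely many pairs of cycles.

In every case distinct pairs give distinct structures.
\end{proof}

Put $\varphi(N)=\log f(N-2)$ for $N\ge2$, and $\varphi(0)=\varphi(1)=0$. This function is non-decreasing, and by Lemma~\ref{lem:glue} it is superadditive. By Fekete's lemma and (A),
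\[
\gamma:=\log c=\lim_{N\to\infty}\frac{\varphi(N)}{N}=\sup_{N\ge1}\frac{\varphi(N)}N\le\log A .
\]
This proves $f(n)\le c^{n+2}$. Let
\[
\gamma(N)=\max_{1\le m\le N}\frac{\varphi(m)}{m}.
\]
Our task is to show that $\gamma(N)$ is close to $\gamma$.

\subsection{Graphs that are close to the class}

\begin{definition}
A plane graph $G$ on a set $Q$ is \emph{$s$-close} to $\F$ if there are a set $Q'$ and a graph $G'\in\F(Q')$ such that $Q\cup Q'$ is in general position, $|Q\mathbin{\triangle}Q'|\le s$, and $|E(G)\mathbin{\triangle}E(G')|\le s$.
\end{definition}

The set $Q'$ may depend on $G$. The next lemma shows that this costs little.

\begin{lemma}\label{lem:close}
If $|Q|=m$ and $s\ge1$, then at most $(m+s+1)^{17s}f(m+s)$ plane graphs on $Q$ are $s$-close to $\F$.
\end{lemma}

\begin{proof}
Let $M=m+s+1$. For each such graph $G$ fix $Q'$ and $G'$, and number the $j\le s$ points of $Q'\setminus Q$. We describe $G$ in three steps.

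First we give $j$ and the set $Q\setminus Q'$. There are at most $M\cdot M^s$ choices.

Next we give the order type of $Q\cup Q'$. The points of $Q$ are fixed, so each orientation is the sign of a polynomial of degree at most $2$ in the $2j$ coordinates of the new points. For $j\ge1$ we apply (C) with $N=M^3$, repeating polynomials if necessary. There are at most $(4eM^3)^{2s}\le M^{13s}$ choices.

The data so far determine $\F(Q')$ as a set of labeled graphs. Finally we give $G'$, in at most $f(m+s)$ ways, and $E(G)\mathbin{\triangle}E(G')$, in at most $M^{2s}$ ways.
\end{proof}

\subsection{Cutting a structure into patches}

Fix an integer $r\ge54$, a set $P$ of $n>r+2$ points, and a set $P^+$. For every $G\in\F(P)$ fix a triangulation $T$ of $P^+$ that contains $G$. If $\F$ is the class of triangulations, then $T$ determines $G$, and from now on we let $G$ stand for $T$ itself.

The triangulation $T$ has $2n+1$ triangles. Apply (B) to its dual graph, in which triangles are adjacent if they share a side. We call each remaining component a \emph{patch}, and we make each removed triangle a patch of its own. The \emph{cut} $B$ consists of the three outer edges of $T$ and the sides of the removed triangles. It has at most
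\[
\beta=\lceil K_1n/\sqrt r\,\rceil
\]
edges, for an absolute constant $K_1\ge1$.

Let $R$ be a patch, let $Q_R$ be the set of vertices of its triangles, and let $m_R=|Q_R|$. The regions covered by the patches are the closures of the bounded faces of $B$. Hence $B$ alone determines these regions and the sets $Q_R$.

An edge of $R$ is a \emph{boundary edge} if it is a side of exactly one triangle of $R$, which happens exactly if it lies in $B$. Otherwise it is an \emph{inner edge}. Let $b_R\ge3$ be the number of boundary edges. Their endpoints are the \emph{boundary vertices}, and the other points of $Q_R$ are the \emph{inner vertices}.

Each boundary vertex meets at least two boundary edges, so there are at most $b_R$ boundary vertices. An inner vertex is surrounded by triangles of $R$. It therefore belongs to $P$ and to no other patch. Since $R$ consists of at most $r$ triangles and is connected in the dual graph, we obtain
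\begin{equation}\label{eq:patches}
m_R,\,b_R\le r+2,\qquad \sum_R b_R\le2\beta,\qquad \sum_R m_R\le n+\sum_R b_R .
\end{equation}
Let $G_R$ be the graph on $Q_R$ formed by those inner edges of $R$ that belong to $G$.

\begin{lemma}\label{lem:repair}
The graph $G_R$ is $25b_R$-close to $\F$.
\end{lemma}

\begin{proof}
Write $m=m_R$ and $b=b_R$. For plane graphs and matchings, $G_R$ already belongs to $\F(Q_R)$.

\emph{Perfect matchings.} Every inner vertex is matched in $G_R$. Delete the at most $b$ unmatched points.

\emph{Triangulations.} Let $R$ have $t$ triangles. Their angles sum to $t\pi$, and each inner vertex accounts for $2\pi$. So $t\ge2(m-b)$, and $G_R$ has $(3t-b)/2\ge3m-4b$ edges. A triangulation of $Q_R$ containing $G_R$ has fewer than $3m$ edges, so at most $4b$ edges have to be added.

\emph{Spanning trees.} A component of $G_R$ without a boundary vertex would be a component of $G$. It would then contain all of $P$, although $m\le r+2<n$. So $G_R$ is a forest with at most $b$ components. We extend it to a spanning tree of $Q_R$ with fewer than $b$ edges of $R$.

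\emph{Spanning cycles.} Color black the triangles of $R$ that lie inside the polygon $G$. Let $H$ be the graph on $Q_R$ whose edges are the sides of exactly one black triangle. Every vertex has even degree in $H$, since $H$ is a sum of triangles modulo $2$. An inner edge lies in $H$ if and only if it lies in $G$. So $H$ consists of $G_R$ and at most $b$ boundary edges.

Call $\sum_v\max(\deg v-2,0)$ the \emph{excess} of a graph. The excess of $H$ is at most $2b$. As in the case of trees, $H$ has at most $b$ components, isolated vertices included. Connect them with fewer than $b$ edges of $R$. For each of these edges $xy$, add also a path $xzy$, where $z$ is a new point very close to the midpoint of $xy$. The result is a connected plane graph with even degrees and excess at most $6b$.

Suppose that some vertex $v$ has degree at least $4$. To \emph{split off} two edges that are consecutive around $v$, draw a tiny circle around $v$ and shorten both edges so that they end on it. Then join their new ends, within the empty sector between them, by a path through two further points of the circle that divide the sector into equal parts. The graph stays plane, all degrees stay even, and the excess drops by $2$. The operation adds four points and changes seven edges.

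We can choose the two edges so that the graph stays connected. Let $e_1,e_2,e_3$ be consecutive around $v$, and suppose that splitting off $e_1,e_2$ disconnects the graph. The component containing the new path then avoids $v$. As all its degrees are even, the new path lies on a cycle. Hence, before the operation, the far ends of $e_1$ and $e_2$ were joined by a path avoiding $v$. If we split off $e_2,e_3$ instead, then this path and $e_1$ connect the new path to $v$, so the graph remains connected.

After at most $3b$ such operations we have a connected plane graph in which every degree is $2$, that is, a crossing-free spanning cycle. A small perturbation of the new points restores general position. We have added at most $b+12b$ points and changed at most $b+3b+21b$ edges.
\end{proof}

\subsection{Counting through the patches}

\begin{lemma}\label{lem:rate}
For $N\ge2$ we have $\gamma-\gamma(N)=O(\log N/\sqrt N)$.
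\end{lemma}

\begin{proof}
We keep the notation above, and let $r$ exceed a suitable absolute constant, so that $2\beta\le n$. The structure $G$ is determined by the cut $B$, the set $E(G)\cap B$, and the graphs $G_R$.

The endpoints of the edges of $B$ lie in some subset of $2\beta$ points of $P^+$. By (A), the number of pairs $(B,E(G)\cap B)$ is at most
\[
\binom{n+3}{2\beta}A^{2\beta}\,2^{\beta}=2^{O(\beta\log r)} .
\]
Now fix $B$. This fixes every $Q_R$ and $b_R$. By~\eqref{eq:patches} we have $m_R+25b_R+2\le27r$, and therefore
\[
\log f(m_R+25b_R)\le\gamma(27r)\,(m_R+25b_R+2).
\]
By Lemmas~\ref{lem:close} and~\ref{lem:repair}, the logarithm of the number of possibilities for $G_R$ is at most
\[
425\,b_R\log(27r)+\gamma(27r)\,(m_R+25b_R+2).
\]
We sum over the patches, using~\eqref{eq:patches} and $\gamma(27r)\le\log A$. This gives
\[
\log|\F(P)|\le\gamma(27r)\,n+O(\beta\log r)=n\left(\gamma(27r)+O\!\left(\frac{\log r}{\sqrt r}\right)\right).
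\]
The bound holds for every set of $n>r+2$ points with $\F(P)\neq\emptyset$. Letting $n\to\infty$ we get $\gamma\le\gamma(27r)+O(\log r/\sqrt r)$. For large $N$ take $r=\lfloor N/27\rfloor$. For the remaining $N$ use $\gamma\le\log A$.
\end{proof}

Lemma~\ref{lem:rate} provides a good size $m\le N$, but $m$ need not be $N$ itself. To pass to every size, consider the deficit $D(N)=\gamma N-\varphi(N)$. It is non-negative and subadditive, with $D(0)=0$ and $D(1)=\gamma$.

For $N\ge2$ choose $m\le N$ with $\varphi(m)/m=\gamma(N)$, and write $N=qm+\rho$ with $0\le\rho<m$. Then $\rho<N/2$ and
\[
D(N)\le qD(m)+D(\rho)\le N(\gamma-\gamma(N))+D(\rho)\le O(\sqrt N\log N)+D(\rho).
\]
Iterating, we obtain a geometric series, so $D(N)=O(\sqrt N\log N)$. With $N=n+2$ this is the left inequality of Theorem~\ref{thm:main}. All constants in the argument are effective.

\subsection{The algorithm}

We have shown that
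\[
\frac{\log f(n)}{n+2}\;\le\;\log c\;\le\;\frac{\log f(n)}{n}+\frac{K\log n}{\sqrt n}.
\]
Since $f(n)\le A^n$, a suitable $n=O(\varepsilon^{-2}\log^2(1/\varepsilon))$ confines $c$ to an interval of length $\varepsilon$.

It remains to compute $f(n)$. For each $m\le n$, the order types of $m$ points are the realizable strict sign vectors of $\binom m3$ quadratic polynomials in $2m$ variables. By (C) we can list them in time $n^{O(n)}$. For each order type we list the plane graphs by backtracking over the edges, which takes time $2^{O(n)}$ by (A), and we count those that belong to $\F$. The total time is $2^{O(n\log n)}$. This completes the proof of Theorem~\ref{thm:main}.

\section{Triangulations and the number of onion layers}\label{sec:layers}

A point of large degree can be split into several points in very many ways. A set with nearly the maximum number of triangulations therefore cannot have a small subset of large total degree. On the other hand, a set with few layers must have such a subset once it is enclosed in a triangle.

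\subsection{Splitting a point}

The count in the next lemma is the one familiar from the middle region of the double chain~\cite{gnt}.

\begin{lemma}\label{lem:split}
Let $|Q|\ge3$, $v\in Q$, and $j\ge1$. There is a set $Q'\supset Q$ with $j$ additional points such that every triangulation $T$ of $Q$ can be assigned at least
\[
\binom{\lceil\deg_T(v)/2\rceil+j-1}{j}
\]
triangulations of $Q'$. No triangulation of $Q'$ is assigned twice, and in those assigned to $T$ every point of $Q\setminus\{v\}$ has at least the degree it has in $T$.
\end{lemma}

\begin{proof}
Choose coordinates so that $v$ is the origin and no other point of $Q$ lies on the $x$-axis. For a small $\delta>0$ let $v_i=(i\delta,0)$ for $0\le i\le j$, so that $v_0=v$.

Given $T$, one side of the axis contains $d\ge\lceil\deg_T(v)/2\rceil$ neighbors of $v$. Call them $u_1,\dots,u_d$, in angular order from the negative to the positive $x$-axis. If $\delta$ is small and $a<b$, then the segments $u_av_x$ and $u_bv_y$ cross if and only if $x>y$.

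A \emph{staircase} is a sequence of pairs leading from $(1,0)$ to $(d,j)$ in which each step increases one coordinate by $1$. There are $\binom{d+j-1}{j}$ staircases. For each of them, replace the edges $u_1v,\dots,u_dv$ of $T$ by the edges $u_av_x$ with $(a,x)$ on the staircase. The new edges do not cross each other. If $\delta$ is small, they do not cross the remaining edges of $T$ either. No point other than $v$ loses degree.

The plane graphs obtained in this way conflict pairwise. Two staircases for the same $T$ contain pairs $(a,x)$ and $(b,y)$ with $a+x=b+y$ and $a<b$, and the corresponding edges cross. Two distinct triangulations of $Q$ contain crossing edges, and the crossing survives when an endpoint moves from $v$ to some $v_x$.

Only finitely many graphs are involved, so one $\delta$ serves for all of them. All these properties survive a small perturbation of $v_1,\dots,v_j$ into general position. Extend each graph to a triangulation.
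\end{proof}

Let $P$ have $\ell$ layers, of sizes $s_1,\dots,s_\ell$. Let $X_0$ consist of the three outer points of $P^+$, and let $X_i$ be the union of $X_0$ and the first $i$ layers of $P$. Put $S_i=|X_i|$. We use the following observation, on which the algorithms of~\cite{abcr} also rest:
\begin{itemize}
\item[$(*)$] In every triangulation of $P^+$, each point of the $i$-th layer of $P$ has a neighbor in $X_{i-1}$.
\end{itemize}
Indeed, such a point lies on a line with no point of $P^+\setminus X_{i-1}$ strictly on one side. Being interior to $P^+$, it has a neighbor on that side.

\subsection{Sets with few layers}

We now prove Theorem~\ref{thm:layers}. Let $P$ have $n$ points and $\ell\le k$ layers, and put $\Lambda=2^{15}$.

Suppose first that $S_i\le\Lambda S_{i-1}$ for all $i$. Then $n\le3\Lambda^k$, so $2^{-n/\Lambda^k}\ge1/8$. The first claim follows from $\tr(P)\le c_T^{\,n+2}$ and $c_T\ge2$.

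Otherwise let $i$ be the last index with $S_i>\Lambda S_{i-1}$. Write $X=X_{i-1}$, $S=S_{i-1}$, and $s=s_i$. Then
\[
s>(\Lambda-1)S\qquad\text{and}\qquad s\ge\frac{S_i}2\ge\frac{n}{2\Lambda^{k-1}} .
\]
In each triangulation of $P^+$, use $(*)$ to assign every point of the $i$-th layer to a neighbor in $X$. Let $d_v$ be the number of points assigned to $v\in X$, so that $\deg v\ge d_v$ and $\sum_v d_v=s$. The number of possible vectors $(d_v)_{v\in X}$ is at most
\[
\binom{s+S}{S}\le\left(\frac{e(s+S)}{S}\right)^{S}\le2^{s/1000}.
\]
The last step uses $\log(ex)\le(x-1)/1000$ for $x\ge\Lambda$. So one vector $(d_v)$ is shared by at least $\tr(P)\,2^{-s/1000}$ triangulations of $P^+$.

For this vector put $j_v=\lfloor d_v/120\rfloor$ and $t=\sum_v j_v$. Then $t\ge s/120-S\ge s/200$. Apply Lemma~\ref{lem:split} with $j=j_v$ to each $v\in X$ with $j_v\ge1$, one after the other. When its turn comes, $v$ still has degree at least $d_v$. So this step multiplies the number of our triangulations by at least
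\[
\binom{\lceil d_v/2\rceil}{j_v}\ge\left(\frac{d_v}{2j_v}\right)^{j_v}\ge60^{\,j_v}.
\]
The final set has $n+3+t$ points. By Theorem~\ref{thm:main} and $c_T\le30$,
\[
\tr(P)\,2^{-s/1000}\,60^{t}\le c_T^{\,n+5+t}\le c_T^{\,n+5}\,30^t .
\]
Hence $\tr(P)\le c_T^{\,n+5}\,2^{-s/250}\le c_T^{\,n+5}\,2^{-n/\Lambda^k}$. This is the first claim, and it gives $\log c_T-\log c_k\ge2^{-15k}$.

For the other inequality, let $Q$ be a set of $k$ points with $\tr(Q)=\tr(k)$. Place $q$ tiny copies of $Q$ near the corners of a regular $q$-gon, in general position. Each copy can be separated from all the others by a line. So every round of peeling removes at least one point from each copy that is not yet exhausted, and the union has at most $k$ layers.

The copies have disjoint convex hulls, so the union has at least $\tr(k)^q$ triangulations. Letting $q\to\infty$ and using Theorem~\ref{thm:main},
\[
\log c_k\ge\frac{\log\tr(k)}{k}\ge\log c_T-K\,\frac{\log k}{\sqrt k}.
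\]
This completes the proof of Theorem~\ref{thm:layers}.

\subsection{Sets with the most triangulations}

Let $P$ be as in Theorem~\ref{thm:max}. By (D),
\[
\tr(n+4)\le\tr^+(n+4)\le30^7\tr^+(n-3)\le30^7\tr(n)\le30^7\tr(P^+).
\]
For any $v\in P^+$, Lemma~\ref{lem:split} with $j=1$ gives
\[
\sum_T\frac{\deg_T(v)}{2}\le\tr(n+4),
\]
where $T$ ranges over the triangulations of $P^+$. So in a uniformly random triangulation of $P^+$, every point has expected degree at most $\Delta=2\cdot30^7$.

By $(*)$, the degrees of the points of $X_{i-1}$ sum to at least $s_i$ in every triangulation. Taking expectations, we get $s_i\le\Delta S_{i-1}$. For $i=1$ this says that $P$ has at most $3\Delta$ extreme points. By induction, $n+3\le3(\Delta+1)^{\ell}$. Since $\Delta+1<2^{36}$, it follows that $\ell\ge(\log n-2)/36$. This proves Theorem~\ref{thm:max}.

\section{Conclusions}\label{sec:conclusions}

We have shown that the growth constants of six classical families of crossing-free structures are determined, up to an effective error, by point sets of bounded size. The proof needs only two properties of a class: two members can be glued (Lemma~\ref{lem:glue}), and a patch of a member can be repaired at a cost proportional to its boundary (Lemma~\ref{lem:repair}). For triangulations, the sets on which the algorithm of~\cite{abcr} runs in polynomial time because they have boundedly many layers come arbitrarily close to the growth constant, but no fixed number of layers attains it.

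Our results concern maxima only. They do not address the conjecture that the double circle has the fewest triangulations. We close with three questions. (1) Can the error term $O(\sqrt n\log n)$ be reduced far enough that feasible computations improve the known upper bounds? (2) Does $c_T-c_k$ decay polynomially or exponentially in $k$? (3) For large $n$, does every set with the most triangulations have a triangular convex hull?

\end{document}
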